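\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\stm}[2]{\par\medskip{\bf #1} {\it #2}\par\medskip}
\newcommand{\pf}{P r o o f . }
\newcommand{\fin}{\hfill$\diamondsuit$\par\medskip}

\begin{document}

\begin{center}
{\LARGE Discontinuity sets of separately\\[2mm] differentiable functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

We describe the discontinuity sets of functions $f:\R^n\to\R$ that
have finite partial derivatives at every point. For $n=2$ they are
exactly the $F_\sigma$-sets containing no graph $y=\varphi(x)$ or
$x=\varphi(y)$ of a continuous function $\varphi$ defined on a dense
subset of an interval. This criterion fails for $n=3$; the criterion
valid for all $n$ is a form of scatteredness. We also describe the
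oscillations of separately pointwise Lipschitz functions, and solve
both problems for functions that are only continuous in one of the
variables.

\sect{1. Introduction.}

Let $n\geq 2$. We use the maximum norm $|\cdot|$ on $\R^n$ and write
$B(p,r)$ and $B[p,r]$ for the open and the closed cube with centre $p$
and radius $r$. The {\it oscillation} of a function $f:\R^n\to\R$ at
$p$ is $\omega_f(p)=\inf_{r>0}\operatorname{diam}f(B(p,r))$, and
$D(f)=\{\omega_f>0\}$ is the set of discontinuity points of $f$. Let
$\pi_j:\R^n\to\R^{n-1}$ delete the $j$-th coordinate. A set $D$ is
{\it projectively meagre} if $\pi_1(D),\dots,\pi_n(D)$ are meagre.

The study of $D(f)$ for separately continuous $f$ goes back to
R.~Baire [1]. In 1943 R.~Kershner [2] gave a complete answer:
{\it a set $D\subseteq\R^n$ is the discontinuity set of a separately
continuous function if and only if it is a projectively meagre
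$F_\sigma$-set.} A version for products of metrizable spaces is given
in [3], and the oscillations of separately continuous functions are
described in [4].

A function with finite partial derivatives everywhere may still be
discontinuous, but here only partial results have been available.
K.~B\"ogel [5] showed in 1926 that $D(f)$ is nowhere dense when
$f(x,y)$ is differentiable in $x$ and continuous in $y$; see [6] for
generalizations. V.~Maslyuchenko and V.~Mykhaylyuk [7, Theorem 3.1]
proved that, for a separately pointwise Lipschitz function $f$ of two
variables, $D(f|_E)$ is nowhere dense in $E$ for every nonempty set
$E$. Restrictions to diagonals and graphs are studied in [8]. The
closest complete result is due to V.~Herasymchuk and O.~Maslyuchenko
[9]. They described the oscillations of separately {\it locally}
Lipschitz functions of two variables. That class contains the
separately continuously differentiable functions, but not all
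separately differentiable ones, and it has fewer discontinuity sets
(Example 6.4). As far as we know, the following question has remained
open even for $n=2$.

\stm{Question 1.1.}{Which subsets of $\R^n$ are the discontinuity sets
of separately differentiable functions?}

We prove that the answer is: the $F_\sigma$-sets that have no nonempty
subset $E$ with the following property. For each $p\in E$ and each
neighbourhood $U$ of $p$, the lines parallel to the axes that meet
$E\cap U$ form a dense subset of some neighbourhood of $p$
(Corollary 5.2).

Section 2 contains an estimate for the oscillation of a function that
is controlled only along the coordinate lines through a given set. In
Section 3 we derive necessary conditions from it. In Section 4 we
describe the oscillations of separately pointwise Lipschitz functions,
and in Section 5 we answer Question 1.1. Section 6 gives the simpler
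planar criterion and examples. Throughout we allow the function to be
merely continuous in the last variable, so we also obtain the exact
form of B\"ogel's theorem (Corollary 6.2).

\sect{2. Cross distance and the oscillation of separately continuous
functions.}

In this section we attach to a closed set a function that measures how
well the coordinate lines through the set cover the space near a
point.

Fix $m\in\{n-1,n\}$ for the rest of the paper; Question 1.1 concerns
$m=n$. A line is {\it admissible} if it is parallel to one of the
first $m$ axes. We write $q[j,t]$ for the point $q$ with its $j$-th
coordinate replaced by $t$. The {\it cross} of a set $A$ is
$$
\crs A=\bigcup_{j=1}^n\pi_j^{-1}(\pi_j(A));
$$
here all $n$ directions are used. Clearly $A\cap\crs B=\emptyset$ if
and only if $B\cap\crs A=\emptyset$. The cross of a compact set is
closed. It is nowhere dense if the compact set is projectively meagre.

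For a closed set $F\subseteq\R^n$ put
$$
d_F(q)=\inf\{|t-q_j|:\ j\leq m,\ q[j,t]\in F\},\qquad
\rho_F(p)=\inf_{r>0}\ \sup_{q\in B(p,r)}d_F(q),
$$
where $\inf\emptyset=\infty$. Since bounded closed subsets of $F$ are
compact, $d_F$ is lower semicontinuous. The function $\rho_F$ is upper
semicontinuous. We shall use the following properties, in which $F$
and $G$ are closed.

\begin{itemize}
\item[(P1)] $\rho_F>0$ outside $F$, and $\rho_G\leq\rho_F$ if
$F\subseteq G$.
\item[(P2)] If $F\cap B(z,2r)\subseteq G$, then
$\rho_F\geq\min\{\rho_G,r\}$ on $B(z,r)$.
\item[(P3)] If $\crs F$ is nowhere dense, then $\rho_F=\infty$
everywhere.
\end{itemize}

Properties (P1) and (P3) are immediate. For (P2), note that a point of
$F$ at distance less than $r$ from $q\in B(z,r)$ lies in $G$. Hence
$d_F\geq\min\{d_G,r\}$ on $B(z,r)$.

The next lemma is a known form of Sierpi\'nski's theorem [10]. We
include its proof because we need it for any number of variables.

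\stm{Lemma 2.1.}{Let $G\subseteq\R^N$ be open and let $h:G\to\R$ be
separately continuous. If $h\leq c$ on a dense subset of $G$, then
$h\leq c$ on $G$.}

\pf We use induction on $N$, the case $N=1$ being clear. We may assume
that $G=P\times I$, where $P$ is an open box and $I$ is an open
interval. Suppose that $h(y_0,t_0)>c'>c$. By the induction hypothesis
the set $\{y:h(y,t_0)\leq c'\}$ is not dense in $P$. So
$h(\cdot,t_0)>c'$ on an open box $P_1\subseteq P$.

For each $y\in P_1$ there is $k\in\mathbb N$ such that $h(y,\cdot)>c'$
on $I_k=\{t\in I:|t-t_0|<1/k\}$. By the Baire theorem, one $k$ serves
for a dense subset of an open box $P_2\subseteq P_1$. The induction
hypothesis, applied to $-h(\cdot,t)$ for $t\in I_k$, gives $h\geq c'$
on the open set $P_2\times I_k$. This is a contradiction.\fin

\stm{Theorem 2.2.}{Let $f:\R^n\to\R$ be separately continuous,
$A\subseteq\R^n$ and $\varepsilon,r>0$. Suppose that
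$$
|f(a[j,t])-f(a)|\leq\varepsilon\quad\mbox{whenever}\quad
a\in A,\ j\leq m,\ |t-a_j|<2r.\eqno(1)
$$
Then $\omega_f(p)\leq 8n^2\varepsilon$ at every point $p$ with
$\rho_{\overline A}(p)<r$.}

\pf Choose $s\in(0,r)$ so small that $d_{\overline A}<r-s$ on the cube
$Q=B(p,s)=I_1\times\dots\times I_n$. For $j\leq m$ put
$J_j=(p_j-r,p_j+r)$ and
$$
A_j=\{q\in Q:\ q[j,t]\in A\mbox{ for some }t\in J_j\},\qquad
V_j=Q\cap\operatorname{int}\overline{A_j}.
$$
For each $q\in Q$ there are $j\leq m$ and $t\in J_j$ with
$q[j,t]\in\overline A$. If $a\in A$ is close enough to $q[j,t]$, then
$a[j,q_j]$ belongs to $A_j$ and is close to $q$. Thus the finitely
many sets $\overline{A_j}$ cover $Q$, and so $V=V_1\cup\dots\cup V_m$
is open and dense in $Q$. Also $A_j\cap V_j$ is dense in $V_j$.

{\it Step 1.} We claim that
$$
|f(q[j,t])-f(q[j,t'])|\leq2\varepsilon\quad\mbox{for}\quad
q\in V_j,\ t,t'\in J_j.\eqno(2)
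$$
For $q\in A_j$ this follows from (1). For fixed $t,t'$ the left side
is separately continuous in $q$, so Lemma 2.1 gives (2).

{\it Step 2.} We claim that for $i,j\leq m$
$$
|f(q)-f(q[i,t])|\leq4\varepsilon\quad\mbox{if}\quad
q\in V_j\mbox{ and }q[i,t]\in V_j.\eqno(3)
$$
For $i=j$ this follows from (2). Let $i\ne j$ and $q'=q[i,t]$. Assume
first that $q\in A_j$, so that $a=q[j,u]\in A$ for some $u\in J_j$.
Put $a'=a[i,t]=q'[j,u]$. Since $|t-a_i|<2s<2r$, condition (1) gives
$$
|f(q)-f(a)|\leq\varepsilon,\qquad |f(a)-f(a')|\leq\varepsilon.
$$
By (2) at the point $q'$ we have $|f(a')-f(q')|\leq2\varepsilon$. So
(3) holds in this case. The pairs $(q,t)$ with $q\in A_j$ are dense in
the open set $\{(q,t):q\in V_j,\ q[i,t]\in V_j\}\subseteq\R^{n+1}$,
and the left side of (3) is separately continuous in the $n+1$
variables. Lemma 2.1 gives (3) in general.

{\it Step 3.} Fix $i\leq m$. For every open interval $I\subseteq I_i$
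with rational ends, the set $\pi_i(\{q\in V:q_i\in I\})$ is open and
dense in $\pi_i(Q)$. Hence, for a dense set of points $y\in\pi_i(Q)$,
the set $S\cap V$ is dense in the segment $S=Q\cap\pi_i^{-1}(y)$.

For such a segment, the interval $f(S)$ is covered by the $m$ sets
$\overline{f(S\cap V_j)}$. Each of them has diameter at most
$4\varepsilon$ by (3). Therefore $f(S)$ has length at most
$4m\varepsilon$. Applying Lemma 2.1 on $Q\times I_i$, we obtain
$$
|f(q)-f(q[i,t])|\leq4m\varepsilon\quad\mbox{for all}\quad
q\in Q,\ t\in I_i.
$$

{\it Step 4.} Given $q\in Q$, replace its first $m$ coordinates one at
a time by those of $p$. We reach a point $\hat q$ with
$|f(q)-f(\hat q)|\leq4m^2\varepsilon$. Here $\hat q=p$ if $m=n$, and
$\hat q=p[n,q_n]$ if $m=n-1$. In both cases $f(\hat q)\to f(p)$ as
$q\to p$. Hence $\omega_f(p)\leq8m^2\varepsilon$.\fin

\sect{3. Pointwise H\"older functions and cross-scattered sets.}

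We now introduce the classes of functions and the two conditions that
appear in the main theorems.

A function $f$ is {\it pointwise H\"older in the $j$-th variable} if
for each $p$ there are $C,\theta,\delta>0$ such that
$$
|f(p[j,t])-f(p)|\leq C|t-p_j|^\theta\quad\mbox{for }|t-p_j|<\delta.
$$
It is {\it pointwise Lipschitz} in this variable if we can always take
$\theta=1$. Let $\mathcal D$, $\mathcal L$ and $\mathcal H$ consist of
the separately continuous functions $\R^n\to\R$ that are,
respectively, differentiable, pointwise Lipschitz and pointwise
H\"older in each of the first $m$ variables. Then
$\mathcal D\subseteq\mathcal L\subseteq\mathcal H$.

We call a set $E$ {\it cross-dense in itself} if
$\rho_{\overline E}=0$ on $E$. Equivalently, for all $p\in E$ and
$r>0$, the union of the admissible lines meeting $E\cap B(p,r)$ is
dense in a neighbourhood of $p$. Indeed, if
$\rho_{\overline E}(p)=0$, then every point near $p$ lies on an
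admissible line meeting $\overline E\cap B(p,r)$, and this gives the
density. Conversely, the density and the lower semicontinuity of
$d_{\overline E}$ give $d_{\overline E}\leq2r$ near $p$.

A set is {\it cross-scattered} if none of its nonempty subsets is
cross-dense in itself. The corresponding condition for a function
$g:\R^n\to[0,\infty]$ is:

\begin{itemize}
\item[(L)] for every nonempty closed set $F$ there are an open set $U$
meeting $F$ and a constant $C\geq1$ such that
$\min\{g,1\}\leq C\rho_F$ on $U$.
\end{itemize}

To apply Theorem 2.2 we make the pointwise bounds uniform on a dense
part of a portion of a closed set. This category argument is the one
used in the proof of [7, Theorem 3.1].

\stm{Theorem 3.1.}{{\rm (a)} If $f\in\mathcal L$, then $\omega_f$
satisfies {\rm (L)}.

{\rm (b)} If $f\in\mathcal H$, then $D(f)$ is cross-scattered.}

\pf Put $\sigma_k(t)=kt$ in case (a) and $\sigma_k(t)=t^{1/k}$ in case
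(b). Let $F$ be nonempty and closed. Let $A_k$ consist of the points
$a\in F$ such that
$$
|f(a[j,t])-f(a)|\leq\sigma_k(|t-a_j|)\quad\mbox{for }
j\leq m,\ |t-a_j|<1/k.
$$
These sets cover $F$. By the Baire theorem there are $k$, $z\in F$ and
$\delta\in(0,\frac1{2k})$ with
$F\cap B(z,2\delta)\subseteq\overline{A_k}$. If $p\in B(z,\delta)$ and
$\rho_F(p)<r<\delta$, then $\rho_{\overline{A_k}}(p)<r$ by (P2).
Theorem 2.2 gives $\omega_f(p)\leq8n^2\sigma_k(2r)$. Letting $r$
decrease to $\rho_F(p)$, we get
$$
\omega_f(p)\leq8n^2\sigma_k(2\rho_F(p))\quad\mbox{if }
p\in B(z,\delta)\mbox{ and }\rho_F(p)<\delta.\eqno(4)
$$

In case (a) this proves (L) with $U=B(z,\delta)$ and
$C=\max\{16n^2k,1/\delta\}$.

In case (b) let $E$ be nonempty and cross-dense in itself, and take
$F=\overline E$. There is a point $p\in E\cap B(z,\delta)$. Since
$\rho_F(p)=0$, we have $\omega_f(p)=0$ by (4). So $E$ is not contained
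in $D(f)$.\fin

\sect{4. Functions with a given oscillation.}

In this section we prove the converse of Theorem 3.1(a).

We use Baire's transfinite exhaustion. Suppose that to each nonempty
closed set $F$ we have assigned an open set $U(F)$ meeting $F$. Put
$F_0=\R^n$. While $F_\alpha\ne\emptyset$, put
$$
U_\alpha=U(F_\alpha),\qquad F_{\alpha+1}=F_\alpha\setminus U_\alpha,
$$
and take intersections at limit ordinals. As $\R^n$ has a countable
base, $F_\gamma=\emptyset$ for some countable ordinal $\gamma$.

If $K$ is nonempty and compact, the first ordinal $\beta$ with
$K\cap F_\beta=\emptyset$ is a successor. So there is a largest
$\alpha$ with $K\cap F_\alpha\ne\emptyset$; we call it the {\it rank}
of $K$. A point of rank $\alpha$ lies in $F_\alpha\cap U_\alpha$. We
need two further facts.

\begin{itemize}
\item[(R1)] If $p$ has rank $\alpha$, $K$ is compact and
$p\in K\subseteq U_\alpha$, then $K$ has rank $\alpha$.
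\item[(R2)] For every nonempty set $F$ there is $\alpha<\gamma$ with
$F\subseteq F_\alpha$ and $F\cap U_\alpha\ne\emptyset$.
\end{itemize}

The first holds because $K$ meets $F_\alpha$ and misses
$F_{\alpha+1}$. For the second, take the least rank of a point of $F$.

As in the known constructions for separately continuous functions (cf.
[2], [4]), our function is a sum of bumps. The ranks determine where
the bumps may be placed.

\stm{Theorem 4.1.}{A function $g:\R^n\to[0,\infty]$ is the oscillation
of some $f\in\mathcal L$ if and only if $g$ is upper semicontinuous,
the set $\{g>0\}$ is projectively meagre, and $g$ satisfies {\rm (L)}.
Moreover, $f$ can be chosen nonnegative, equal to zero on
$Z=\overline{\{g>0\}}$, and of class $C^\infty$ outside $Z$.}

\pf Every oscillation is upper semicontinuous. The other two
conditions are necessary by Kershner's theorem and Theorem 3.1(a).

Conversely, let $g$ satisfy the three conditions. We may assume that
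$Z\ne\emptyset$. The set $Z$ is nowhere dense. Indeed, if $F$ is a
closed cube, then $\rho_F=0$ on its interior. By (L), $g$ vanishes on
a nonempty open subset of $F$, so $F\not\subseteq Z$.

Perform the exhaustion with the open sets given by (L). Then there are
constants $C_\alpha\geq1$ such that
$$
\min\{g,1\}\leq C_\alpha\rho_{F_\alpha}\quad\mbox{on }U_\alpha.\eqno(5)
$$
The sets $K_k=\{z:g(z)\geq1/k,\ |z|\leq k\}$ are compact, and their
crosses are nowhere dense.

{\it Construction.} Choose a sequence $(z_i,a_i)$ in
$H=\{(z,a):0<a<g(z)\}$ every tail of which is dense in $H$. Let $k_i$
be the least positive integer with $a_i\geq1/k_i$ and $|z_i|\leq k_i$.
Then $z_i\in K_{k_i}$. Let $\alpha_i$ be the rank of $B[z_i,2a_i]$.
Put
$$
G_i=\Bigl\{q:\ d_{F_{\alpha_i}}(q)>\frac{a_i}{2C_{\alpha_i}}\Bigr\}
\quad\mbox{if }a_i\leq1\mbox{ and }z_i\in U_{\alpha_i},
$$
and $G_i=\R^n$ otherwise. The set $G_i$ is open. In the first case
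(5) gives $\rho_{F_{\alpha_i}}(z_i)\geq a_i/C_{\alpha_i}$. Thus
$z_i\in\overline{G_i}$ in both cases.

We choose closed cubes $Q_i$ inductively so that

\begin{itemize}
\item[(i)] $Q_i\subseteq G_i\cap B(z_i,\min\{a_i,1/i\})$;
\item[(ii)] $Q_i$ misses $Z\cup\crs K_{k_i}$;
\item[(iii)] $Q_i$ misses $Q_l$ for all $l<i$, and misses $\crs Q_l$
for all $l<i$ with $k_l=k_i$.
\end{itemize}

This is possible. The finitely many closed sets in (iii) do not
contain $z_i$, by (ii) for the earlier cubes. So (i) and (iii) leave a
nonempty open set available, and the closed set in (ii) is nowhere
dense.

Let $\varphi_i$ be a nonnegative $C^\infty$-function with support in
$Q_i$ and maximum $1$. Put
$$
f=\sum_{i=1}^\infty a_i\varphi_i.
$$
Then $f\geq0$, and $f=0$ on $Z$. By (i) the sum is locally finite
outside $Z$. So there $f$ is of class $C^\infty$ and $\omega_f=0=g$.
It remains to consider a point $p\in Z$.

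{\it Oscillation at $p$.} Since $f\geq0=f(p)$, we have
$\omega_f(p)=\limsup_{q\to p}f(q)$. Suppose that $q_l\to p$ and
$q_l\in Q_{i_l}$. No cube contains $p$, so $i_l\to\infty$, and
$z_{i_l}\to p$ by (i). As $f(q_l)\leq g(z_{i_l})$ and $g$ is upper
semicontinuous, we get $\omega_f(p)\leq g(p)$. If $0<a<g(p)$, then a
subsequence of $(z_i,a_i)$ tends to $(p,a)$, whence
$\omega_f(p)\geq a$. Thus $\omega_f(p)=g(p)$.

{\it Separate continuity at $p$.} Let $\eta>0$. The numbers $k_i$ are
bounded over those $i$ for which $a_i\geq\eta$ and $Q_i$ meets
$B(p,1)$. By (iii), a line parallel to an axis meets at most one cube
with a given value of $k_i$. Hence only finitely many cubes with
$a_i\geq\eta$ meet $\crs\{p\}\cap B(p,1)$. So there is
$\delta(\eta)>0$ such that
$$
a_i<\eta\quad\mbox{whenever }Q_i\mbox{ meets }
\crs\{p\}\cap B(p,\delta(\eta)).\eqno(6)
$$
Therefore $f$ is continuous at $p$ in each variable.

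{\it The Lipschitz condition at $p$.} Let $\alpha$ be the rank of $p$.
Choose $\eta\in(0,1)$ with $B(p,4\eta)\subseteq U_\alpha$. Let
$q\in B(p,\delta(\eta))$ lie on an admissible line through $p$. We
show that
$$
f(q)\leq2C_\alpha|q-p|.\eqno(7)
$$
We may assume that $q\in Q_i$ for some $i$. Then $f(q)\leq a_i<\eta$
by (6). If $|q-p|\geq a_i$, then (7) is clear. Otherwise
$|z_i-p|<2a_i$ by (i), and hence
$$
p\in B[z_i,2a_i]\subseteq B(p,4\eta)\subseteq U_\alpha.
$$
By (R1), $\alpha_i=\alpha$. Also $a_i\leq1$ and $z_i\in U_\alpha$.
Since $p\in F_\alpha$ and $q\in G_i$,
$$
|q-p|\geq d_{F_\alpha}(q)>\frac{a_i}{2C_\alpha}
\geq\frac{f(q)}{2C_\alpha}.
$$
This proves (7), and so $f\in\mathcal L$.\fin

\sect{5. Functions with a given discontinuity set.}

We can now prove the main theorem and answer Question 1.1.

\stm{Theorem 5.1.}{For a set $D\subseteq\R^n$ the following conditions
are equivalent:

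{\rm (i)} $D=D(f)$ for some $f\in\mathcal D$;

{\rm (ii)} $D=D(f)$ for some $f\in\mathcal H$;

{\rm (iii)} $D$ is a projectively meagre cross-scattered
$F_\sigma$-set.}

\pf Clearly (i) implies (ii). Kershner's theorem and Theorem 3.1(b)
show that (ii) implies (iii). Assume (iii). We first construct a
function $g$ that satisfies the conditions of Theorem 4.1 and has
$\{g>0\}=D$.

For a nonempty closed set $F$ put $E=\{p\in D\cap F:\rho_F(p)=0\}$. If
$\overline E=F$, then $E$ is a nonempty subset of $D$ that is
cross-dense in itself, which is impossible. So the open set
$U(F)=\R^n\setminus\overline E$ meets $F$. By the definition of $E$
and (P1), $\rho_F>0$ on $D\cap U(F)$.

Perform the exhaustion with these open sets. List the pairs
$(F_\alpha,U_\alpha)$, $\alpha<\gamma$, as $(F^l,U^l)$,
$l\in\mathbb N$, allowing repetitions. Put $h_l=\rho_{F^l}$ on $U^l$
and $h_l=\infty$ outside $U^l$. Each $h_l$ is upper semicontinuous and
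positive on $D$. Write $D=\bigcup_{k=1}^\infty D_k$ with compact
$D_k$, and define
$$
g_k=\begin{cases}\min\{1/k,h_1,\dots,h_k\}&\mbox{on }D_k,\\
0&\mbox{outside }D_k,\end{cases}\qquad g=\sup_k g_k.
$$
Then $\{g>0\}=D$. Each $g_k$ is upper semicontinuous. So is $g$,
because $\{g\geq c\}=\bigcup_{k\leq1/c}\{g_k\geq c\}$ for $c>0$.

Let us check (L) for a nonempty closed set $F$. By (R2) there is $l$
with $F\subseteq F^l$ and $F\cap U^l\ne\emptyset$. Put
$K=D_1\cup\dots\cup D_l$.

If $F\cap U^l\not\subseteq K$, take $U=U^l\setminus K$. On this set
$g\leq h_l=\rho_{F^l}\leq\rho_F$.

If $F\cap U^l\subseteq K$, choose $z\in F$ and $r\in(0,1)$ with
$B(z,2r)\subseteq U^l$. The cross of $K$ is nowhere dense, so (P2) and
(P3) give $\rho_F\geq r$ on $B(z,r)$. Thus (L) holds with $U=B(z,r)$
and $C=1/r$.

By Theorem 4.1 there is a nonnegative $f_0\in\mathcal L$ with
$\omega_{f_0}=g$ that vanishes on $\overline D$ and is smooth outside
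$\overline D$. Put $f=f_0^2$. This function is separately continuous
and is smooth outside $\overline D$. For $p\in\overline D$ and
$j\leq m$ we have $f(p[j,t])=O(|t-p_j|^2)$, so
$\frac{\partial f}{\partial x_j}(p)=0$. Hence $f\in\mathcal D$.
Finally $\omega_f=g^2$, and so $D(f)=D$.\fin

Call $\Gamma\subseteq\R^n$ a {\it $j$-graph} if $\pi_j$ maps $\Gamma$
homeomorphically onto a dense subset of a nonempty open set in
$\R^{n-1}$. For $p\in\Gamma$ and $r>0$, the set
$\pi_j(\Gamma\cap B(p,r))$ is then dense in a neighbourhood of
$\pi_j(p)$. In particular, for $j\leq m$ every $j$-graph is
cross-dense in itself.

\stm{Corollary 5.2.}{Let $m=n$. A set $D\subseteq\R^n$ is the
discontinuity set of a separately differentiable function
$f:\R^n\to\R$ if and only if $D$ is a cross-scattered $F_\sigma$-set.}

\pf By Theorem 5.1 it suffices to show that a cross-scattered
$F_\sigma$-set $D$ is projectively meagre. If $\pi_j(D)$ is not
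meagre, there is a compact set $K\subseteq D$ such that $\pi_j(K)$
contains an open cube $W$. The function
$$
\varphi(y)=\min\{z_j:\ z\in K,\ \pi_j(z)=y\}
$$
is lower semicontinuous on $W$, so its continuity points are dense in
$W$. The graph of $\varphi$ over these points is a $j$-graph contained
in $D$, a contradiction.\fin

\sect{6. Functions of two variables.}

In the plane, graphs are the only obstruction.

\stm{Theorem 6.1.}{Let $n=2$. A set $D\subseteq\R^2$ is
cross-scattered if and only if it contains no $j$-graph with
$j\leq m$.}

\pf Necessity was noted above. For sufficiency, let $E\subseteq D$ be
nonempty and cross-dense in itself. We find a graph in $E$.

For $j\leq m$ let $E_j$ consist of the points $p\in E$ such that, for
every $r>0$, the set $\pi_j(E\cap B(p,r))$ is dense in a neighbourhood
of $\pi_j(p)$. These sets cover $E$. This is clear if $m=1$. If $m=2$
and $p\in E\setminus(E_1\cup E_2)$, then for some $r$ each of the two
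projections of $E\cap B(p,r)$ misses open intervals arbitrarily close
to the corresponding projection of $p$. Products of these intervals
give open rectangles, arbitrarily close to $p$, that miss
$\crs(E\cap B(p,r))$. This contradicts the choice of $E$.

It follows that there are $j\leq m$ and an open set $W_0$ meeting $E$
such that $P=E_j\cap W_0$ is dense in $E\cap W_0$. Write $\pi=\pi_j$.
For all $p\in P$ and $r>0$, the set $\pi(P\cap B(p,r))$ is dense in a
neighbourhood of $\pi(p)$. Choose an open interval $I$ in which
$\pi(P)$ is dense, and a base $I_1,I_2,\dots$ of nonempty open
subintervals of $I$.

We construct open sets $W_0\supseteq W_1\supseteq\dots$, with
$\pi(P\cap W_k)$ dense in $I$, together with points $p_k$. Given
$W_{k-1}$, take $p_k\in P\cap W_{k-1}$ with $t_k=\pi(p_k)\in I_k$.
Choose sequences $(r_l)$ and $(s_l)$, depending on $k$ and strictly
decreasing to zero, such that $B(p_k,r_1)\subseteq W_{k-1}$ and
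$\pi(P\cap B(p_k,r_l))$ is dense in $(t_k-s_l,t_k+s_l)$. Put
\begin{align*}
W_k={}&\{q\in W_{k-1}:\ |\pi(q)-t_k|>s_1\}\\
&\cup\bigcup_{l=1}^\infty
\{q\in B(p_k,r_l):\ s_{l+1}<|\pi(q)-t_k|<s_l\}.
\end{align*}
This is an open subset of $W_{k-1}$, and $\pi(P\cap W_k)$ is dense in
$I$.

For $i>k$ we have $p_i\in W_k$. Hence $t_i\ne t_k$, and
$|t_i-t_k|<s_l$ implies $|p_i-p_k|<r_l$. So the map $t_k\mapsto p_k$
is well defined and continuous on a dense subset of $I$. Thus
$\{p_k:k\in\mathbb N\}$ is a $j$-graph in $D$.\fin

\stm{Corollary 6.2.}{Let $D\subseteq\R^2$, and let $\varphi$ range
over the continuous real functions defined on dense subsets of
nonempty open intervals.

{\rm (a)} $D$ is the discontinuity set of a separately differentiable
function if and only if it is an $F_\sigma$-set containing no graph
$y=\varphi(x)$ and no graph $x=\varphi(y)$.

{\rm (b)} $D$ is the discontinuity set of a function differentiable in
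$x$ and continuous in $y$ if and only if it is a projectively meagre
$F_\sigma$-set containing no graph $x=\varphi(y)$.}

\pf Combine Theorem 6.1 with Corollary 5.2 for (a), and with Theorem
5.1 in the case $m=1$ for (b).\fin

E x a m p l e 6.3 . The set $\{(t,t):t\in\mathbb Q\}$ is countable and
nowhere dense, so it satisfies the conditions of both Kershner and
B\"ogel. By Corollary 6.2(b) it is not the discontinuity set of any
function differentiable in $x$ and continuous in $y$.

\medskip

The next two examples share a construction. Let $O\subseteq\R^n$ be a
nonempty union of open coordinate orthants and put
$S=\partial O\cap B(0,1)$. Choose inductively pairwise disjoint closed
cubes $Q_i\subseteq O\cap B(0,1)$ whose centres accumulate at every
point of $S$. Let $\psi_i$ be the homothety with positive ratio that
maps $B[0,1]$ onto $Q_i$. Let $E$ be the countable set of all points
$\psi(0)$, where $\psi$ is the identity or a finite composition of the
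maps $\psi_i$. Then
$$
E\subseteq O\cup\{0\},\qquad S\subseteq\overline E,\qquad
E\cap\psi(B[0,1])=\psi(E).
$$
Thus near each of its points $E$ is a scaled copy of $E$ near $0$.

\medskip

E x a m p l e 6.4 . Let $n=2$ and $O=(0,\infty)^2$. Near each of its
points $E$ lies in one closed quadrant with vertex at that point, so
$E$ contains no $j$-graph. By Corollary 6.2(a), $E=D(f)$ for a
separately differentiable $f$. Nevertheless, the closure of every
nonempty relatively open subset of $E$ contains a horizontal and a
vertical segment.

No such $f$ is separately locally Lipschitz. Otherwise, by the Baire
theorem, every interval would contain an open interval $J$ such that
the functions $f(\cdot,y)$, $y\in J$, have a common Lipschitz constant
on $[-1,1]$. Then $f$ would be continuous on $(-1,1)\times J$, and the
projection of $E$ on the $y$-axis would be nowhere dense.

\medskip

E x a m p l e 6.5 . Theorem 6.1 does not extend to $n=m=3$. Take
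$O=(0,\infty)^3\cup(-\infty,0)^3$. Every $q\in B(0,1)$ has two
coordinates that are both nonnegative or both nonpositive. Replacing
the third coordinate by $0$ gives a point of $S$. Hence
$d_{\overline E}(q)\leq|q|$ and $\rho_{\overline E}(0)=0$. By
self-similarity, $E$ is cross-dense in itself. So $E$ is not the
discontinuity set of a separately differentiable function. However,
for $p\in E$ and small $r$, each set $\pi_j(E\cap B(p,r))$ lies in two
opposite closed quadrants with vertex $\pi_j(p)$. Therefore $E$
contains no $j$-graph.

\medskip

R e m a r k s . In the proof of Theorem 5.1 we may replace $f_0^2$ by
$\exp(-1/f_0)$, taken to be zero where $f_0=0$. The resulting function
has a Taylor expansion of every order at every point along each
admissible line. So all degrees of pointwise smoothness, from H\"older
continuity to Peano differentiability of every order, give the same
discontinuity sets. By Example 6.4, continuous differentiability in
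each variable gives fewer.

The same proof shows that $g^2$ is the oscillation of a function in
$\mathcal D$ whenever $g$ satisfies the conditions of Theorem 4.1.
This does not describe all such oscillations, and we leave the
following question open.

\stm{Question 6.6.}{Which functions $g:\R^n\to[0,\infty]$ are the
oscillations of separately differentiable functions?}

\begin{center}
{\Large References}
\end{center}

\begin{enumerate}

\item {\it R.~Baire,} Sur les fonctions de variables r\'eelles. --
Ann. Mat. Pura Appl. (3) {\bf 3} (1899), 1--123.

\item {\it R.~Kershner,} The continuity of functions of many
variables. -- Trans. Amer. Math. Soc. {\bf 53} (1943), 83--100.

\item {\it V.K.~Maslyuchenko, V.V.~Mykhaylyuk,} A characterization of
sets of discontinuity points of separately continuous functions of
many variables on products of metrizable spaces. -- Ukrainian Math. J.
{\bf 52} (2000); arXiv:1512.08320.

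\item {\it V.K.~Maslyuchenko, O.V.~Maslyuchenko,} Construction of a
separately continuous function with given oscillation. -- Ukrainian
Math. J. {\bf 50} (1998).

\item {\it K.~B\"ogel,} \"Uber partiell differenzierbare Funktionen.
-- Math. Z. {\bf 25} (1926), 490--498.

\item {\it V.H.~Herasymchuk, V.K.~Maslyuchenko, V.V.~Mykhaylyuk,}
Varieties of Lipschitz condition and discontinuity points sets of
separately differentiable functions. -- Nauk. Visn. Cherniv. Univ.
Mat. {\bf 134} (2002), 22--29 (in Ukrainian).

\item {\it V.K.~Maslyuchenko, V.V.~Mykhaylyuk,} Solving of partial
differential equations under minimal conditions. -- arXiv:1512.07759.

\item {\it O.~Karlova, V.~Mykhaylyuk, O.~Sobchuk,} Diagonals of
separately continuous functions and their analogs. --
arXiv:1407.5745.

\item {\it V.H.~Herasymchuk, O.V.~Maslyuchenko,} The oscillation of
separately locally Lipschitz functions. -- Carpathian Math. Publ.
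{\bf 3} (2011), no.~1, 22--33.

\item {\it W.~Sierpi\'nski,} Sur une propri\'et\'e de fonctions de
deux variables r\'eelles, continues par rapport \`a chacune de
variables. -- Publ. Math. Univ. Belgrade {\bf 1} (1932), 125--128.

\end{enumerate}

\end{document}
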